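\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\qed{\hfill$\Box$\par\medskip\par\relax}
\def\1#1{{\bf 1}{\{#1\}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\n}{{\mathbf n}}
\newcommand{\hh}{{\mathsf h}}
\newcommand{\rr}{{\mathsf r}}
\newcommand{\bga}{{\bar\gamma}}
\newcommand{\tK}{{\tilde K}}
\newcommand{\tP}{{\tilde P}}
\newcommand{\hmu}{{\hat\mu}}
\newcommand{\fr}{\partial\DD}
\newcommand{\diam}{{\mathop{\rm diam}}}
\newcommand{\tv}[1]{\|#1\|_{\sf v}}
\let\phi=\varphi
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{df}{Definition}[section]
\newtheorem{cor}{Corollary}[section]

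\title{Random reflections in domains\\ with a boundary of finite area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle travels along straight lines in a bounded domain $\DD\subset\R^d$ and leaves the wall in a random direction, drawn from an almost everywhere positive density. Comets, Popov, Sch\"utz and Vachkovskaia proved uniform exponential ergodicity when $\fr$ is Lipschitz and almost everywhere $C^1$. We assume only that $\fr$ has finite area. The chain of collision points is then always irreducible and aperiodic, and for the cosine law both this chain and the billiard converge in total variation to their uniform measures. We give a geometric condition, independent of the reflection law, which is necessary and sufficient for uniform exponential ergodicity of the chain, and which implies that of the billiard. All Lipschitz domains satisfy it. Finally, for each rotationally symmetric law other than the cosine law we construct a domain, Lipschitz except at one point, in which the particle is absorbed at that point in finite time. This answers a question of the above authors.
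\\[.3cm]{\bf Keywords:} stochastic billiard, Knudsen random walk, cosine law, rectifiable boundary, uniform ergodicity, explosion
\\[.3cm]{\bf AMS subject classifications:} 60J25. Secondary: 60J05, 28A75.
\end{abstract}

\section{Introduction}

This paper asks how much regularity of the container is needed for a stochastic billiard to reach equilibrium. In this model a particle moves at unit speed in a domain~$\DD$. At each collision with the wall it forgets its direction and picks a new one, according to a fixed law relative to the normal. The collision points form a Markov chain, called the random walk. The model describes a gas so rarefied that its molecules only meet the walls, and the most important reflection law is Knudsen's cosine law. The walls of a porous solid are rough, so one would like a theory that does not depend on their smoothness.

Our starting point is the work of Comets, Popov, Sch\"utz and Vachkovskaia~\cite{CPSV}. Their Theorems~2.1 and~2.2 state that the walk and the billiard converge exponentially fast, uniformly in the initial condition. They assume that $\fr$ is Lipschitz and is $C^1$ on a relatively open set of full measure, that the reflection density is locally bounded away from zero, and, for nonsymmetric laws, that the frame in which the law is read is almost everywhere continuous. They also give a nonsymmetric law for which the walk converges to the tip of a cusp. They ask whether this can happen for a symmetric law, and they expect that there are examples with infinitely many collisions in finite time \cite[Section~2.2]{CPSV}.

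Let us mention other related work. Evans~\cite{E} had treated the uniform reflection law in $C^1$ domains and in polygons. Explicit rates in convex bodies of bounded curvature are due to Dieker and Vempala~\cite{DV} and to F\'etique~\cite{Fe}. Variable speeds and partly specular walls are studied by Bernou and Fournier~\cite{BF} for $C^2$ boundaries, and by Lods, Mokhtar-Kharroubi and Rudnicki~\cite{LMR} for $C^1$ boundaries. Recurrence and transience in smooth unbounded tubes are considered in \cite{MVW,CMW}. As far as we know, the class of bounded domains in~\cite{CPSV} has remained the largest one for which uniform exponential ergodicity was known.

We now describe our results. The only assumption on the bounded domain is $\HH^{d-1}(\fr)<\infty$. So cusps, slits, infinitely many holes and purely unrectifiable pieces of boundary are all allowed. We prove that the walk is irreducible and aperiodic, and that the cosine law always leads to equilibrium (Theorem~\ref{t_all}). We then identify exactly the domains in which the walk is uniformly exponentially ergodic, and show that in them the billiard is too (Theorems~\ref{t_iff} and~\ref{t_bill}). In particular, the $C^1$ assumption of~\cite{CPSV} can be dropped. Lastly, the answer to the above question is positive for every symmetric law except the cosine law, for which it is negative (Theorem~\ref{t_trap}).

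The proof in~\cite{CPSV} chains together open pieces of the wall that see each other. Such pieces need not exist here. We use instead a rigidity statement for functions on the wall (Lemma~\ref{l_rigid}), obtained by Fourier analysis on the space of lines. Its last step is the known principle that an integer-valued function with enough fractional smoothness is constant~\cite{Br}. Theorem~\ref{t_trap} is a rigorous form of the old physical argument that a wall which violates the cosine law would act as a Maxwell demon; see~\cite{W}.

Section~\ref{s_def} contains the definitions and the statements, and Section~\ref{s_aux} the geometric lemmas. The proofs for the walk and for the billiard are in Sections~\ref{s_walk} and~\ref{s_bill}. The absorbing domain is built in Section~\ref{s_trap}.

\section{Definitions and main results}
\label{s_def}

\subsection{Notation and assumptions on the domain}

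Throughout, $d\geq2$ and $\DD\subset\R^d$ is open, connected and bounded, with
\begin{equation}
\label{finite}
\HH^{d-1}(\fr)<\infty .
\end{equation}
We write $|\cdot|$ and $dz,dv,dx$ for volume, surface measure on $\Sph^{d-1}$, or $\HH^{d-1}$, according to the context. Put $\Sph_u=\{v\in\Sph^{d-1}:u\cdot v>0\}$, $\ell_{x,y}=(y-x)/\|y-x\|$, and $\tv{\nu-\nu'}=\sup_A|\nu(A)-\nu'(A)|$. The ball with centre $z$ and radius $r$ is $\BB(z,r)$.

By the Besicovitch--Federer theorem \cite[Theorems~15.6 and~18.1]{Mat}, there is a countably $(d-1)$-rectifiable Borel set $W\subset\fr$ such that almost every line misses $\fr\setminus W$. After discarding a null set, $W$ has an approximate tangent hyperplane at each of its points. A \emph{site} is a point $x\in W$ together with a unit normal $\n(x)$ such that
\[
\big|\{z\in\BB(x,r)\setminus\DD:(z-x)\cdot\n(x)>0\}\big|=o(r^d),\qquad r\to0 .
\]
A point carries at most two sites (two if it lies on a slit). We denote a site and its location by the same letter. The set $\Gamma$ of sites is equipped with $\HH^{d-1}$, each side being counted separately, so that $|\Gamma|<\infty$.

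If $z\in\bar\DD$ and $z+tv\in\DD$ for small $t>0$, let $\rr_z(v)=\inf\{t>0:z+tv\in\fr\}$. If moreover the point $z+\rr_z(v)v$ carries a site $y$ with $\n(y)\cdot v<0$, we put $\hh_z(v)=y$. Otherwise $\hh_z(v)$ is undefined. For sites $x,y$ we write $x\leftrightarrow y$ if $\ell_{x,y}\in\Sph_{\n(x)}$ and $\hh_x(\ell_{x,y})=y$; this relation is symmetric. A site $x$ is \emph{regular} if $\hh_x(v)$ is defined for almost every $v\in\Sph_{\n(x)}$. Let $\RR$ be the set of regular sites. We shall see that $|\Gamma\setminus\RR|=0$. For a Lipschitz domain, we take for $W$ the set of points where $\fr$ is differentiable, and each of them carries exactly one site, which is regular.

\subsection{The walk and the billiard}

Fix a unit vector $e$. A \emph{reflection law} consists of a probability density $\bga$ on $\Sph_e$ which is \emph{almost everywhere positive}, and of a Borel family $(U_x,x\in\Gamma)$ of orthogonal maps with $U_xe=\n(x)$. The law is \emph{symmetric} if $\bga(u)$ depends only on $u\cdot e$; the choice of $U_x$ is then irrelevant. The \emph{cosine law} is $\bga(u)=\gamma_d\,u\cdot e$, where $\gamma_d$ is the normalizing constant.

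Let $\eta_0,\eta_1,\ldots$ be independent with density $\bga$. Given $\xi_0\in\RR$ and $\tau_0=0$, put
\[
\xi_{n+1}=\hh_{\xi_n}(U_{\xi_n}\eta_n),\qquad \tau_{n+1}=\tau_n+\|\xi_{n+1}-\xi_n\| .
\]
By Lemma~\ref{l_lines} below, the \emph{random walk} $(\xi_n)$ is a Markov chain on $\RR$ with transition density
\begin{equation}
\label{kernel}
K(x,y)=\frac{\bga(U_x^{-1}\ell_{x,y})\;\n(y)\cdot\ell_{y,x}}{\|x-y\|^{d-1}}\,\1{x\leftrightarrow y}.
\end{equation}
We denote its transition operator by $P$. For the cosine law we write $\tK$, $\tP$, $\tilde\PP_x$. The kernel $\tK$ is symmetric, so the uniform distribution on $\Gamma$ is invariant for~$\tP$.

The \emph{stochastic billiard} is given by $V_t=U_{\xi_n}\eta_n$ and $X_t=\xi_n+(t-\tau_n)V_t$ for $t\in[\tau_n,\tau_{n+1})$. It is defined up to the time $\tau_\infty=\lim\tau_n$. It may also start from any \emph{admissible state}, that is, a pair $(z,v)$ with $\hh_z(v)\in\RR$. In that case the particle first flies to $\xi_0=\hh_z(v)$, and $\tau_0=\rr_z(v)$. Almost every pair in $\DD\times\Sph^{d-1}$ is admissible, and $(X_t,V_t)$ is a Markov process on the admissible states.

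\subsection{Main results}

Our first theorem requires nothing of the domain beyond~(\ref{finite}).

\begin{theo}
\label{t_all}
Consider any reflection law.
\begin{itemize}
\item[(i)] If $x\in\RR$ and $|A|>0$, then $P^n(x,A)>0$ for all large $n$.
\item[(ii)] Suppose that the walk has an invariant probability measure $\hmu$. Then $\hmu$ is unique, it has an almost everywhere positive density $\psi$, and $\tv{P^n(x,\cdot)-\hmu}\to0$ for every $x\in\RR$.
\item[(iii)] Under the same assumption, for every admissible initial state we have $\tau_\infty=\infty$ a.s., and the law of $(X_t,V_t)$ converges in total variation to the probability measure
\begin{equation}
\label{chi}
\chi(dz,dv)=C\,\psi(x)\,\frac{\bga(U_x^{-1}v)}{\n(x)\cdot v}\,dz\,dv,\qquad x=\hh_z(-v).
\end{equation}
\end{itemize}
In particular, for the cosine law, the walk and the billiard converge to the uniform distributions on $\Gamma$ and on $\DD\times\Sph^{d-1}$.
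\end{theo}

Formula~(\ref{chi}) is that of \cite[Theorem~2.4]{CPSV}. To discuss rates, we sort the sites according to how well they are hidden. For $\delta>0$, let
\begin{eqnarray*}
\RR_1(\delta)&=&\big\{x\in\RR:\ |\{v\in\Sph_{\n(x)}:\rr_x(v)\geq\delta\}|\geq\delta\big\},\\
\RR_{k+1}(\delta)&=&\RR_k(\delta)\cup\big\{x\in\RR:\ |\{v\in\Sph_{\n(x)}:\hh_x(v)\in\RR_k(\delta)\}|\geq\delta\big\}.
\end{eqnarray*}
Thus the sites of $\RR_1(\delta)$ see far in a set of directions of measure at least~$\delta$, and at each further stage we add the sites which see the previous ones under a solid angle at least~$\delta$.

\begin{df}
The domain has \emph{finite depth} if $\RR_n(\delta)=\RR$ for some $n\geq1$ and $\delta>0$. It has \emph{depth one} if this holds with $n=1$.
\end{df}

\begin{theo}
\label{t_iff}
The following are equivalent.
\begin{itemize}
\item[(a)] $\DD$ has finite depth.
\item[(b)] For some reflection law, there are a probability measure $\hmu$ and constants $\beta_0,\beta_1>0$ such that
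\begin{equation}
\label{unif}
\sup_{x\in\RR}\tv{P^n(x,\cdot)-\hmu}\leq\beta_0e^{-\beta_1n},\qquad n\geq0 .
\end{equation}
\item[(c)] The same is true for every reflection law.
\end{itemize}
In this case, for every bounded Borel function $f$ on $\Gamma$ which is not almost everywhere constant, $n^{-1/2}\sum_{i=1}^n(f(\xi_i)-\hmu(f))$ converges in distribution to a centered normal law with strictly positive variance.
\end{theo}

\begin{theo}
\label{t_bill}
If $\DD$ has finite depth, then for every reflection law there are $\beta_0',\beta_1'>0$ such that, for all admissible initial states and all $t\geq0$,
\begin{equation}
\label{unifc}
\tv{\PP[(X_t,V_t)\in\cdot\,]-\chi}\leq\beta_0'e^{-\beta_1't}.
\end{equation}
\end{theo}

The next statement contains Theorems~2.1 and~2.2 of~\cite{CPSV}.

\begin{cor}
\label{c_lip}
Suppose that $\DD$ has depth one, as is the case for every bounded Lipschitz domain. Then (\ref{unif}), (\ref{unifc}) and the central limit theorem hold for every reflection law. If $\bga$ is bounded away from zero on compact subsets of $\Sph_e$, then $\psi$ has a version with $\inf_\RR\psi>0$.
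\end{cor}

\noindent
{\bf Example (Cusps).} Let $\DD\subset\R^2$ be bounded by a Jordan curve made of finitely many $C^1$ arcs. If no interior angle is zero, then $\DD$ has depth one; cusps pointing into $\DD$ are allowed. If some interior angle is zero, then for each $n$ the first $n$ flights of a walk started close to that vertex are all short with probability close to one, and (\ref{unif}) fails. So in this class (\ref{unif}) holds exactly when there is no outward cusp. For the cosine law, Theorem~\ref{t_all} gives convergence in both cases.

\medskip
For symmetric laws other than the cosine law, the assumption made in Theorem~\ref{t_all}~(ii) can fail.

\begin{theo}
\label{t_trap}
Let $\bga$ be a symmetric reflection law which is not the cosine law. Then there are a bounded domain $\DD\subset\R^d$ satisfying~(\ref{finite}) and a point $o\in\fr$ such that $\fr\setminus\{o\}$ is locally Lipschitz and piecewise smooth, $\xi_n\to o$ a.s.\ for every starting site, and
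\[
\sup_{x\in\RR}\E_x\tau_\infty<\infty .
\]
\end{theo}

Together with Theorem~\ref{t_all}, this characterizes the cosine law: it is the only symmetric law for which the billiard is defined for all times in every bounded domain with a boundary of finite area.

We close this section with two examples concerning our assumptions.

\medskip
\noindent
{\bf Example (Infinite area).} Remove from the open unit square the slits $\{(a,j4^{-k}):\min(a,1-a)\leq2^{-k}\}$, where $k\geq2$ and $0<j<4^k$. A ray of nonzero slope cannot reach a vertical side, because over a horizontal distance $2^{-k}$ its height changes by more than $4^{-k}$ when $k$ is large. The walk is well defined, but it alternates between walls facing up and walls facing down. Hence Theorem~\ref{t_all}~(i) fails if the area is only $\sigma$-finite.

\medskip
\noindent
{\bf Example (Laws with a gap).} Suppose that a symmetric density vanishes at all angles with the normal close to some $\theta\in(0,\pi/2)$. Let $\phi(z)$ be the angle between $z$ and the $d$-th axis, and consider the dome $\{z:z_d>0,\ \|z\|<e^{\phi(z)\tan\theta}\}$. Each smooth point of its curved wall sees the origin at angle exactly $\theta$ with the normal. So a small enough disc around the origin in the flat base is never hit. Join two such domes, base to base, by a short tube through these discs. We get a Lipschitz domain in which the walk never passes from one dome to the other. Thus full support is necessary for our results.

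\medskip
We leave open the case of laws with full support that do not have an almost everywhere positive density. Nor do we characterize the domains in which (\ref{unifc}) holds without~(\ref{unif}).

\section{Auxiliary results on lines and chords}
\label{s_aux}

Call a line \emph{good} if it meets $\fr$ in finitely many points, all of them in $W$ and all transversally, and if the following holds at each such point~$x$. For either direction $v$ of the line, $x+tv\in\DD$ for small $t>0$ if and only if $x$ carries a site with $\n(x)\cdot v>0$. A good line meets $\DD$ in finitely many \emph{chords}. Each chord joins two sites $x\leftrightarrow y$, and each site on the line is an end of exactly one chord.

\begin{lmm}
\label{l_lines}
\begin{itemize}
\item[(i)] For $v\in\Sph^{d-1}$ and Borel $g\geq0$,
\begin{equation}
\label{area}
\int_{v^\perp}\ \sum_{x\in\Gamma:\ x\in p+\R v}g(x)\,dp=\int_\Gamma g(x)\,|\n(x)\cdot v|\,dx .
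\end{equation}
\item[(ii)] Almost every line is good, and almost every site is regular.
\item[(iii)] For $x\in\RR$, the law of $\hh_x(U_x\eta_0)$ has the density~(\ref{kernel}). In particular, it is carried by $\RR$.
\end{itemize}
\end{lmm}

\noindent
{\it Proof.}
Part~(i) is the area formula \cite[Theorem~2.91]{AFP} for the projection onto $v^\perp$. Applied to $W$, the same formula shows that almost every line meets $W$ transversally and in finitely many points. By~(\ref{finite}), ${\bf 1}_\DD$ has bounded variation \cite[Proposition~3.62]{AFP}. So at almost every point of $W$ it has approximate limits, equal to $0$ or $1$, on both sides of the tangent hyperplane \cite[Theorem~3.77]{AFP}. Along almost every line of a given direction, these coincide with the one-sided limits along the line \cite[Theorem~3.108]{AFP}. Hence almost every line is good. By~(i), the line $x+\R v$ is then good for almost every $(x,v)\in\Gamma\times\Sph^{d-1}$, and this gives~(ii). Part~(iii) is the area formula for the map $y\mapsto\ell_{x,y}$, which is locally Lipschitz away from $x$ and has tangential Jacobian $|\n(y)\cdot\ell_{y,x}|\,\|x-y\|^{1-d}$.
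\qed

The following lemma is the source of both irreducibility and aperiodicity.

\begin{lmm}
\label{l_rigid}
Let $\alpha\in\{1,-1\}$ and let $f:\Gamma\to\{-1,0,1\}$ be Borel. Suppose that $f(y)=\alpha f(x)$ for almost every pair $x\leftrightarrow y$. Then $f$ is almost everywhere constant. In particular, $f=0$ almost everywhere if $\alpha=-1$.
\end{lmm}

\noindent
{\it Proof.}
By Lemma~\ref{l_lines}, almost every line is good and has the property that $f(y)=\alpha f(x)$ for each of its chords. Put $u(z,v)=f(\hh_z(v))$. In view of~(\ref{area}), it suffices to show that $u$ is almost everywhere constant on $\DD\times\Sph^{d-1}$.

Fix a ball $\BB(z_0,r)\subset\DD$ and an orthonormal frame $(e_1,\ldots,e_d)$. We use coordinates $(s,t,w)\in\R\times\R\times\R^{d-2}$ in this frame, with origin $z_0$; for $d=2$ the variable $w$ is absent. Consider the lines
\[
L(p,m,w)=\{(s,p+sm,w):s\in\R\},\qquad |p|<r/4,\quad |m|<1,\quad \|w\|<r/4,
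\]
oriented by the unit vector $v_m$ proportional to $e_1+me_2$. For almost every frame, almost all these lines have the above property. We fix such a frame. The part of $L(p,m,w)$ with $|s|\leq r/4$ lies in the ball, so all sites on this line satisfy $|s|>r/4$.

Put $u_w(p,m)=u((0,p,w),v_m)$. Give a site $x$ on $L(p,m,w)$ the weight $f(x)$ if $\n(x)\cdot v_m<0$, and the weight $-\alpha f(x)$ otherwise. The weights of the two ends of a chord cancel. Therefore
\begin{equation}
\label{twosums}
u_w(p,m)=\sum_{\text{sites with }s>0}\text{weight}=-\sum_{\text{sites with }s<0}\text{weight}.
\end{equation}
We shall use one of these two expressions for half of the frequencies, and the other one for the rest.

Let $\vartheta$ be smooth with compact support in the rectangle $Q=(-r/4,r/4)\times(-1,1)$, and let $F_w(k,l)$ be the Fourier transform of $\vartheta u_w$. Define $\phi(a)=-a$ for $a<0$ and $\phi(a)=-\alpha a$ for $a\geq0$. In our coordinates, the Jacobian in~(\ref{area}) is $|n_1+mn_2|$, where $n_i=\n(x)\cdot e_i$. So, for bounded Borel $g$ supported in $\{\|w\|<r/4\}$ and for either sign, (\ref{twosums}) gives
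\begin{equation}
\label{fourier}
\int g(w)F_w(k,l)\,dw=\pm\int_{\Gamma\cap\{\pm s>r/4\}}f(x)\,g(w)\,e^{-ikt}I_x(k,l)\,dx ,
\end{equation}
where $(s,t,w)$ are the coordinates of $x$ on the right-hand side, and
\[
I_x(k,l)=\int\vartheta(t-sm,m)\,\phi(n_1+mn_2)\,e^{-i(l-ks)m}\,dm .
\]
The function $m\mapsto\vartheta(t-sm,m)\phi(n_1+mn_2)$ has compact support, and its second derivative is a measure whose total variation is bounded uniformly in~$x$. Hence $|I_x(k,l)|\leq C(1+|l-ks|)^{-2}$. Given $(k,l)$, choose the sign in~(\ref{fourier}) so that $lks\leq0$ on the domain of integration. Then $|l-ks|\geq|l|+r|k|/4$, and
\[
\Big|\int g(w)F_w(k,l)\,dw\Big|\leq\frac{C}{(1+|k|+|l|)^2}\int_\Gamma|g(w)|\,dx .
\]
Let $M(w)$ be the density of the absolutely continuous part of the image of the finite measure $dx$ under $x\mapsto w$ (for $d=2$, take $M=|\Gamma|$). Since $g$ is arbitrary, for almost every $w$ we get
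\begin{equation}
\label{decay}
|F_w(k,l)|\leq\frac{CM(w)}{(1+|k|+|l|)^2},
\end{equation}
first for all rational $(k,l)$, and then for all $(k,l)$ by continuity.

By~(\ref{decay}), $\int(|k|+|l|)^{3/2}|F_w|^2\,dk\,dl<\infty$. Plancherel's theorem then shows that
\[
\big\|(\vartheta u_w)(\cdot+h)-\vartheta u_w\big\|_{L^2}^2=O(\|h\|^{3/2}),\qquad h\to0 .
\]
The increments of $u_w$ are integers, so their absolute values do not exceed their squares. Thus, locally in the interior of $\{\vartheta=1\}$, the $L^1$ norm of $u_w(\cdot+h)-u_w$ is $o(\|h\|)$, and the distributional gradient of $u_w$ vanishes. Using a sequence of cut-offs, we conclude that $u_w$ is almost everywhere constant on $Q$, for almost every $w$.

For $z=(s,t,w)\in\BB(z_0,r/8)$ we have $u(z,v_m)=u_w(t-sm,m)$. Hence $u(z,v_m)=u(z,v_{m'})$ for almost every such $z$ and almost all $m,m'\in(-1,1)$. Now let the frame vary. By Fubini's theorem, for almost every $z\in\BB(z_0,r/8)$ we have $u(z,v)=u(z,v')$ for almost all $v,v'$ with $v\cdot v'>0$. The sphere is connected, so $u(z,v)=c(z)$ does not depend on $v$. As $u$ is constant along chords, $c(z)=c(z')$ for almost all $z,z'\in\BB(z_0,r/8)$. Since $\DD$ is connected, the lemma follows.
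\qed

\section{Proofs for the walk}
\label{s_walk}

\noindent
{\it Proof of Theorem~\ref{t_all} (i) and (ii).}
The operator $\tP$ is a self-adjoint contraction of $L^2(\Gamma)$. If $f$ is real and $\tP f=\alpha f$ with $\alpha=\pm1$, then
\[
\iint(f(y)-\alpha f(x))^2\tK(x,y)\,dx\,dy=0 .
\]
Apply Lemma~\ref{l_rigid} to $\1{f>c}$, $c\in\R$, if $\alpha=1$, and to the sign of $f$ if $\alpha=-1$. We find that $1$ is a simple eigenvalue and that $-1$ is not an eigenvalue. By the spectral theorem, $\tP^nf$ converges to the mean of $f$ in $L^2$. By approximation,
\begin{equation}
\label{L1}
\tP^nf\longrightarrow|\Gamma|^{-1}\int_\Gamma f\,dx\quad\text{in }L^1,\text{ for all }f\in L^1(\Gamma).
\end{equation}
The choice $f=\tK(x,\cdot)$ gives~(i) for the cosine law. For any other law, the measures $P(x,\cdot)$ and $\tP(x,\cdot)$ are equivalent for every $x\in\RR$. Then so are $P^n(x,\cdot)$ and $\tP^n(x,\cdot)$, and (i) follows.

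An invariant probability measure $\hmu=\hmu P$ is absolutely continuous, and by~(i) its density is almost everywhere positive. An irreducible aperiodic chain with an invariant probability measure has only one, and converges to it in total variation from $\hmu$-almost every point \cite[Theorem~1]{Ti}. Since $P(x,\cdot)\ll\hmu$, it converges from every $x\in\RR$.
\qed

By the contraction principle, (\ref{unif}) is equivalent to the existence of $N$ and $c>0$ such that
\begin{equation}
\label{overlap}
\tv{P^N(x,\cdot)-P^N(x',\cdot)}\leq1-c\qquad\text{for all }x,x'\in\RR .
\end{equation}

\begin{lmm}
\label{l_transfer}
If (\ref{overlap}) holds for one reflection law, it holds for all.
\end{lmm}

\noindent
{\it Proof.}
The cosine law does not depend on $(U_x)$, so it is enough to compare two laws $\bga,\bga'$ with the same family $(U_x)$. Let $P,P'$ be their operators, and suppose that $P$ satisfies~(\ref{overlap}). Let $P_\eps$ be the substochastic operator built from $\bga\,\1{\bga'\geq\eps\bga}$. Then $P_\eps\leq P$ and $P'\geq\eps P_\eps$. At each step $P_\eps$ loses the mass $a_\eps=\int\bga\,\1{\bga'<\eps\bga}\,du$, which tends to $0$ with $\eps$. The minimum of the measures $P_\eps^N(x,\cdot)$ and $P_\eps^N(x',\cdot)$ has mass at least $c-2Na_\eps$. So for small $\eps$ the operator $P'$ satisfies~(\ref{overlap}) with the constant $\eps^Nc/2$.
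\qed

For the cosine law, consider the probability of an early long flight,
\[
p_n^\delta(x)=\tilde\PP_x\Big[\max_{1\leq k\leq n}\|\xi_k-\xi_{k-1}\|\geq\delta\Big].
\]

\begin{lmm}
\label{l_depth}
$\DD$ has finite depth if and only if $\inf_\RR p_n^\delta>0$ for some $n$ and $\delta>0$.
\end{lmm}

\noindent
{\it Proof.}
Under the cosine law, a set of directions of measure at least $\delta$ has probability at least some $c(\delta)\in(0,1]$. By induction, $p_k^\delta\geq c(\delta)^k$ on $\RR_k(\delta)$.

Conversely, let $a=\inf_\RR p_n^\delta>0$, $a_k=3^{k-n}a$ and $\delta'=\min(\delta,a_1/\gamma_d)$. A set of directions of probability at least $a_1$ has measure at least $\delta'$. We claim that $\{p_k^\delta\geq a_k\}\subset\RR_k(\delta')$. This is clear for $k=1$. Since $p_{k+1}^\delta\leq p_1^\delta+\tP p_k^\delta$, the inequality $p_{k+1}^\delta(x)\geq3a_k$ forces either $p_1^\delta(x)\geq a_k$ or $\tP(x,\{p_k^\delta\geq a_k\})\geq a_k$. In both cases $x\in\RR_{k+1}(\delta')$. For $k=n$ the claim gives $\RR_n(\delta')=\RR$.
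\qed

\noindent
{\it Proof of Theorem~\ref{t_iff}.}
By Lemma~\ref{l_transfer}, it suffices to prove that (a) is equivalent to~(\ref{unif}) for the cosine law. Let $\hmu_0$ be the uniform distribution on $\Gamma$.

Suppose that (\ref{unif}) holds for $\tP$. Choose $n$ such that $\tv{\tP^n(x,\cdot)-\hmu_0}\leq1/4$ for all $x$. As $\hmu_0$ has no atoms and $\fr$ is compact, there is $r>0$ such that all balls of radius $r$ have $\hmu_0$-measure at most $1/4$. Then $\tilde\PP_x[\|\xi_n-x\|\geq r]\geq1/2$, so that $p_n^{r/n}\geq1/2$ on $\RR$. Lemma~\ref{l_depth} gives~(a).

For the converse, we first show that the convergence in~(\ref{L1}) is uniform on $\{f:0\leq f\leq M\}$, for each $M$. The kernel $\tK(x,y)\1{\|x-y\|\geq\eps}$ is bounded, so it defines a compact operator on $L^2(\Gamma)$. The remaining part of $\tP f$ has $L^1$ norm at most $M\iint\tK(x,y)\1{\|x-y\|<\eps}\,dx\,dy$, which tends to $0$ with $\eps$. Hence $\{\tP f:0\leq f\leq M\}$ is totally bounded in $L^1$. The operators $\tP^n$ are contractions of $L^1$, and the uniformity follows.

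Now assume (a), and take $n,\delta$ with $a=\inf_\RR p_n^\delta>0$. Let $T$ be the index of the first flight of length at least $\delta$. For every $k$ and $x$,
\[
\tilde\PP_x[T=k,\ \xi_k\in dy]\leq\gamma_d\delta^{1-d}\,dy .
\]
This bound on the density is preserved by $\tP$. So the law $\nu_x$ of $\xi_n$ given $\{T\leq n\}$ has density at most $n\gamma_d\delta^{1-d}/a$, and $\tP^n(x,\cdot)\geq a\nu_x$. By the previous paragraph, there is $m$ such that $\tv{\nu_x\tP^m-\hmu_0}\leq1/4$ for all $x$. Thus (\ref{overlap}) holds with $N=n+m$ and $c=a/2$.

It remains to treat the central limit theorem, for an arbitrary law. We may assume that $\hmu(f)=0$. By~(\ref{unif}), the function $g=\sum_{n\geq0}P^nf$ is bounded, and $g-Pg=f$. The theorem then holds with variance $\E_\hmu(g(\xi_1)-Pg(\xi_0))^2$; see \cite[Theorems~17.0.1 and~17.4.4]{MT}. If this variance is zero, then $g(y)=g(x)-f(x)$ for almost every pair $x\leftrightarrow y$. Exchanging $x$ and $y$ and adding, we get $f(y)=-f(x)$. By Lemma~\ref{l_rigid} applied to the sign of $f$, we have $f=0$ almost everywhere.
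\qed

\section{Proofs for the billiard}
\label{s_bill}

In this section the walk is assumed to have an invariant probability measure~$\hmu$. By Theorem~\ref{t_all}~(ii), the stationary walk is mixing. Moreover, for $x\in\RR$, the law of $(\xi_1,\xi_2,\ldots)$ under $\PP_x$ is absolutely continuous with respect to its law under $\PP_\hmu$. So the ergodic theorem applies under every~$\PP_x$.

As in~\cite{CPSV}, we use the fact that two flights spread out the collision time.

\begin{lmm}
\label{l_two}
For $x\in\RR$, the law of $(\xi_2,\tau_2)$ under $\PP_x$ is absolutely continuous on $\Gamma\times\R$.
\end{lmm}

\noindent
{\it Proof.}
The pair $(\xi_1,\xi_2)$ has density $K(x,y)K(y,z)$, and $\tau_2=\Phi_{\xi_2}(\xi_1)$, where $\Phi_z(y)=\|x-y\|+\|y-z\|$. The gradient of $\Phi_z$ is $\ell_{x,y}-\ell_{y,z}$. Its tangential part at $y$ vanishes only if $\ell_{y,z}$ is the specular reflection of $\ell_{x,y}$, and this event has probability zero. By the coarea formula on $W$ \cite[Theorem~2.93]{AFP}, the tangential gradient vanishes almost everywhere on the preimage under $\Phi_z$ of any null subset of $\R$. The lemma follows from Fubini's theorem.
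\qed

Let $Q^n_{x,s}$ be the law of $(\xi_n,s+\tau_n)$ under $\PP_x$. The next proof is a version of the Mineka coupling; see~\cite{Li}.

\begin{lmm}
\label{l_shift}
There are $h_0>0$ and Borel functions $\eps_n:\RR\to[0,1]$, tending to $0$ pointwise, such that for all $x\in\RR$ and $s,s'\in\R$
\[
\tv{Q^{2n}_{x,s}-Q^{2n}_{x,s'}}\leq\big\lceil|s-s'|/h_0\big\rceil\,\eps_n(x).
\]
\end{lmm}

\noindent
{\it Proof.}
Given the positions at even times, the variables $\tau_{2i+2}-\tau_{2i}$ are independent. By Lemma~\ref{l_two}, they have conditional densities $q_{\xi_{2i},\xi_{2i+2}}$. Translation is continuous in $L^1$, so for some $h_0>0$ the set
\[
G=\Big\{(x,z):\int\min\big(q_{x,z}(t),q_{x,z}(t-h)\big)\,dt\geq\frac12\ \text{ for all }|h|\leq h_0\Big\}
\]
satisfies $\PP_\hmu[(\xi_0,\xi_2)\in G]>0$. By the ergodic theorem, the number of $i<n$ with $(\xi_{2i},\xi_{2i+2})\in G$ tends to infinity $\PP_x$-a.s.

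Fix $|h|\leq h_0$. If $(x,z)\in G$, $q=q_{x,z}$ and $b=\min(q,q(\cdot-h))$, then $q\geq\frac12(b+b(\cdot+h))$. So a variable with density $q$ can be realized in such a way that, with probability exactly $1/2$, it equals $Y+h\beta$, where $\beta$ is a fair $\{0,1\}$-valued coin independent of $Y$. Let $N_n$ be the number of such coins in $\tau_{2n}$. Its law does not depend on $h$, and $N_n\to\infty$ in probability. Condition on everything except the values of the coins. Then $\tau_{2n}$ is a constant plus $h$ times a binomial variable with parameters $N_n$ and $1/2$. The total variation distance between this binomial law and its shift by one is at most $(1+N_n)^{-1/2}$. This proves the lemma for $|s-s'|\leq h_0$, with $\eps_n(x)=\E_x(1+N_n)^{-1/2}$. The general case follows from the triangle inequality.
\qed

\noindent
{\it Proof of Theorem~\ref{t_all} (iii) and of Theorem~\ref{t_bill}.}
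By the ergodic theorem, $\tau_n/n\to\E_\hmu\tau_1>0$, so $\tau_\infty=\infty$ a.s. The billiard is the suspension flow over the walk. It therefore has the invariant measure
\[
\chi(g)=\frac1{\E_\hmu\tau_1}\,\E_\hmu\int_0^{\tau_1}g(X_t,V_t)\,dt .
\]
By~(\ref{area}), for fixed $v$ the substitution $z=x+tv$ gives $dz=(\n(x)\cdot v)\,dx\,dt$. Hence $\chi$ is the measure~(\ref{chi}).

Let $\Delta=\diam(\DD)$ and $\delta_m(x)=\tv{P^m(x,\cdot)-\hmu}$. Consider two admissible initial states, leading to the first sites $x$ and $x'$. We can couple the two walks so that $\xi_m=\xi_m'$ with probability at least $1-\delta_m(x)-\delta_m(x')$. The times $\tau_m,\tau_m'$ lie in $[0,(m+1)\Delta]$. On the event $\{\xi_m=\xi'_m\}$ we apply Lemma~\ref{l_shift} to the next $2n$ steps. For $t\geq(m+2n+1)\Delta$, the law of $(X_t,V_t)$ is obtained from that of $(\xi_{m+2n},\tau_{m+2n})$ through a Markov kernel which is the same for both processes. So the total variation distance between the two laws at time $t$ is at most
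\begin{equation}
\label{merge}
2\delta_m(x)+\delta_m(x')+\int\min\big(1,\lceil(m+1)\Delta/h_0\rceil\,\eps_n\big)\,d\hmu .
\end{equation}
Letting $n\to\infty$ and then $m\to\infty$, we see that this distance tends to $0$ as $t\to\infty$. Integration of the second initial state against $\chi$ completes the proof of Theorem~\ref{t_all}.

If $\DD$ has finite depth, then $\sup_x\delta_m(x)\to0$. So we can choose $m$, and then $n$, such that (\ref{merge}) is at most $1/2$ for all $x,x'$. The supremum of the distance over all pairs of initial states is submultiplicative in $t$, and (\ref{unifc}) follows.
\qed

\noindent
{\it Proof of Corollary~\ref{c_lip}.}
Each boundary point of a bounded Lipschitz domain is the vertex of an open cone of fixed height and aperture contained in $\DD$. So such a domain has depth one. Only the last assertion remains to be proved. Take the version $\psi(y)=\int\psi(x)K(x,y)\,dx$, $y\in\RR$. There are $\delta,c>0$ such that, for every $y\in\RR$, the sites $x$ with $\|x-y\|\geq\delta$ have $\tP(y,\cdot)$-measure at least $c$. Remove from them those with $\n(x)\cdot\ell_{x,y}<\eps$ or $\psi(x)<\eps$. We lose a mass of at most
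\[
\gamma_d\delta^{1-d}\big(\eps|\Gamma|+|\{\psi<\eps\}|\big),
\]
which is less than $c/2$ for small $\eps$. On the remaining sites we have $K(x,y)\geq b\gamma_d^{-1}\tK(y,x)$, where $b=\inf\{\bga(u):u\cdot e\geq\eps\}>0$. Therefore $\psi(y)\geq\eps bc/(2\gamma_d)$.
\qed

\section{Construction of an absorbing domain}
\label{s_trap}

We first find a chamber in which the stationary rate of collisions differs between two points of opposite faces. We then join smaller and smaller copies of this chamber through tiny windows at these points.

\begin{lmm}
\label{l_chamber}
If $\bga$ is symmetric and is not the cosine law, then there is a parallelepiped whose invariant density $\psi$ is not almost everywhere constant on one of its facets.
\end{lmm}

\noindent
{\it Proof.}
Suppose that $\psi$ is constant on each facet of each parallelepiped. Write $\bga(u)=\gamma_d\,(u\cdot e)\rho(u\cdot e)$. The equation $\hmu P=\hmu$ says that, for almost every $y$,
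\begin{equation}
\label{balance}
\psi(y)=\gamma_d\int_{\Sph_{\n(y)}}\psi(x)\,\rho(|v\cdot\n(x)|)\,(v\cdot\n(y))\,dv,\qquad x=\hh_y(v).
\end{equation}
Fix $\omega\in(0,\pi)$, and for large integers $L$ consider
\[
\Omega_L=\{z:\ 0<z_2<1,\ \ 0<z_1+z_2\cot\omega<L,\ \ |z_i|<L\text{ for }i\geq3\}.
\]
By central symmetry, $\psi$ takes the same value on the bottom facet $\{z_2=0\}$ and the top facet $\{z_2=1\}$. We rescale $\psi$ so that this value is $1$. The values on the other facets are bounded uniformly in $L$. Indeed, points of the bottom near the middle of its common edge with such a facet see that facet in a fixed cap of directions, and we can use~(\ref{balance}) at these points. Along a subsequence, the value on the left facet $\{z_1+z_2\cot\omega=0\}$ converges to some $\kappa\geq0$. Let $\n'$ be the inner normal of this facet.

Fix a point $y$ with $y_2=0$ and $y_1=t>0$ at which (\ref{balance}) holds for all large $L$; almost every such point will do. The directions leading from $y$ to a facet other than the top and the left one satisfy $v_2\leq C/L$ and $|v\cdot\n(x)|\geq c>0$. Since $\bga$ is integrable, their contribution to~(\ref{balance}) tends to~$0$. Define $\beta\in(0,\pi)$ by requiring that $(v_1,v_2)$ be a positive multiple of $(-\cos\beta,\sin\beta)$. The ray reaches the plane of the left facet before that of the top exactly when $\beta<\beta(t)$, where $\cot\beta(t)=t+\cot\omega$. Passing to the limit in~(\ref{balance}) and subtracting $1=\gamma_d\int_{\{v_2>0\}}\rho(v_2)v_2\,dv$, we obtain
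\begin{equation}
\label{limit}
\int_{\{v_2>0,\ \beta<\beta(t)\}}\big[\kappa\rho(|v\cdot\n'|)-\rho(v_2)\big]v_2\,dv=0 .
\end{equation}

Let $r(\beta)\sin\beta$ be the density of $\beta$ for a direction reflected from the bottom. Then $r>0$ almost everywhere, and $r(\beta)=r(\pi-\beta)$. The corresponding planar angle with the left facet is $\omega-\beta$, and $v_2/|v\cdot\n'|=\sin\beta/\sin(\omega-\beta)$. So (\ref{limit}) becomes
\[
\int_0^{\beta(t)}\big[\kappa\,r(\omega-\beta)-r(\beta)\big]\sin\beta\,d\beta=0 .
\]
As $t$ varies, $\beta(t)$ runs over $(0,\omega)$. Hence $\kappa\,r(\omega-\beta)=r(\beta)$ for almost every $\beta\in(0,\omega)$. Replacing $\beta$ by $\omega-\beta$ shows that $\kappa=1$. Since $\omega$ is arbitrary, $r(\beta)=r(\beta')$ for almost all $\beta,\beta'$ with $\beta+\beta'<\pi$. Thus $r$ is constant, as it is for the cosine law.

Finally, the vector $\eta_0/(\eta_0\cdot e)-e\in e^\perp$ has an orthogonally invariant law, and each of its coordinates is distributed as $\cot\beta$. By the Cram\'er--Wold theorem, the law of $\beta$ determines the law of this vector, and hence that of $\eta_0$. So $\bga$ is the cosine law, a contradiction.
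\qed

Let $\Omega$ be such a parallelepiped. By Corollary~\ref{c_lip}, the walk in $\Omega$ satisfies~(\ref{unif}). Let $\pi$ be the stationary law of $(\xi_1,\ell_{\xi_0,\xi_1})$. It has a density $\Psi(y,v)$, and we take $\psi(y)=\int\Psi(y,v)\,dv$.

\begin{lmm}
\label{l_exit}
For the walk in $\Omega$, let $|A|>0$, $q=\sup_xP(x,A)$ and $T=\min\{n\geq1:\xi_n\in A\}$. Then $\sup_x\E_xT<\infty$, and for all $x$ and all Borel $B\subset A\times\Sph^{d-1}$,
\[
\Big|\PP_x\big[(\xi_T,\ell_{\xi_{T-1},\xi_T})\in B\big]-\frac{\pi(B)}{\hmu(A)}\Big|\leq Cq ,
\]
where $C$ depends only on $\Omega$ and $\bga$.
\end{lmm}

\noindent
{\it Proof.}
The first assertion follows from~(\ref{unif}). Put $g(x)=\PP_x[(\xi_1,\ell_{\xi_0,\xi_1})\in B]$, so that $g\leq q$ and $\hmu(g)=\pi(B)$. By~(\ref{unif}), the function $u=\sum_{n\geq0}(P^ng-\pi(B))$ satisfies $|u|\leq Cq$. Stopping the martingale $u(\xi_n)+\sum_{i<n}(g(\xi_i)-\pi(B))$ at time $T$, we get
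\[
\PP_x\big[(\xi_T,\ell_{\xi_{T-1},\xi_T})\in B\big]=\E_x\sum_{i<T}g(\xi_i)=\pi(B)\,\E_xT+O(q).
\]
For $B=A\times\Sph^{d-1}$ this reads $1=\hmu(A)\E_xT+O(q)$. Substitute this into the previous formula, and use $\pi(B)\leq\hmu(A)$.
\qed

\noindent
{\it Proof of Theorem~\ref{t_trap}.}
After a similarity, the facet given by Lemma~\ref{l_chamber} lies in $\{z_d=0\}$ and the opposite facet lies in $\{z_d=1\}$. By central symmetry, the pairs of points $a,b$ of these two facets with $\psi(a)<\psi(b)$ form a set of positive measure. We choose such a pair so that $a$ and $b$ are interior to their facets, both are Lebesgue points of the map $y\mapsto\Psi(y,\cdot)\in L^1(\Sph^{d-1})$, and $b-a$ is not parallel to the $d$-th basis vector $e_d$. Fix $\lambda<1$ so close to $1$ that
\[
p:=\frac{\psi(b)}{\psi(b)+\lambda^{1-d}\psi(a)}>\frac12 .
\]

\smallskip\noindent
{\it The domain.}
Write $z=(z',z_d)$ and $J(z',z_d)=(-z',z_d)$. For small $\eps>0$, put
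\[
S(z)=b+\eps^2e_d+\lambda J(z-a),\qquad N=\{z:\|z'-b'\|<\eps,\ 1\leq z_d\leq1+\eps^2\},
\]
and let
\[
\DD=\bigcup_{j\geq0}(S^j\Omega\cup S^jN).
\]
The chambers $S^j\Omega$ lie in disjoint horizontal slabs, and the neck $S^jN$ joins $S^j\Omega$ to $S^{j+1}\Omega$. So $\DD$ is a bounded domain satisfying~(\ref{finite}). Its boundary is locally Lipschitz and piecewise smooth, except at the fixed point $o$ of the contraction $S$.

Let $G_j$ be the wall of the $j$-th chamber without its windows, and $G_j'$ the wall of the $j$-th neck. Define the level $\Lambda$ to be $j$ on $G_j$ and $j-1$ on $G_j'$. As $\eps\to0$, the necks $S^{-1}N$, $N$, $SN$ shrink to the points $a$, $b$, $b+\lambda J(b-a)$, which are not collinear. So for small $\eps$ no line meets the closures of three consecutive necks. Consequently, a flight changes the level by at most $3$, and a flight starting at level $j$ has length at most $C\lambda^j$.

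We divide the walk into stages. Let $Y_0=\xi_0$. If $Y_k\in G_j$, let $Y_{k+1}$ be the next position of the walk outside $G_j$. If $Y_k\in G_j'$, let $Y_{k+1}$ be simply the next position. We claim that, for small $\eps$, there is $c>0$ such that
\begin{equation}
\label{drift}
\E[\Lambda(Y_{k+1})-\Lambda(Y_k)\mid Y_k]\geq c .
\end{equation}
The law is symmetric, so the walk commutes with similarities. The estimates below are therefore uniform in $j$.

\smallskip\noindent
{\it Stages starting in a chamber.}
Let $Y_k\in G_j$ with $j\geq1$, and apply $S^{-j}$. The stage becomes a walk in the closed chamber $\Omega$, run until it hits $A=A^+\cup A^-$. Here $A^+$ is the disc of radius $\eps$ around $b$, and $A^-$ is the disc of radius $\eps/\lambda$ around $a$. A window is invisible from its own facet, and is seen from the other facets under a solid angle $O(\eps^{d-1})$. Hence $q=\sup_xP(x,A)\to0$ as $\eps\to0$. Since $a,b$ are Lebesgue points, $\hmu(A)$ is of order $\eps^{d-1}$ and $\hmu(A^+)/\hmu(A)\to p$.

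A particle arriving at $y\in A^\pm$ with direction $v$ passes through the neck and lands on $G_{j\pm1}$, unless one of the following occurs:
\begin{itemize}
\item $|v_d|<\eps^{1/2}$;
\item $y$ is within distance $C\eps^{3/2}$ of the rim of the window;
\item $v$ is within distance $C\eps$ of the direction to the next window.
\end{itemize}
By the Lebesgue point property and the integrability of $\Psi(a,\cdot)$ and $\Psi(b,\cdot)$, these pairs $(y,v)$ have $\pi$-measure $o(\eps^{d-1})$. Lemma~\ref{l_exit} now shows that, uniformly in $Y_k$, the level changes by $+1$ with probability $p+o(1)$ and by $-1$ with probability $1-p+o(1)$. For $j=0$ there is no window $A^-$, and the same argument gives a change of $+1$ with probability $1-o(1)$.

\smallskip\noindent
{\it Stages starting in a neck.}
Let $Y_k=x\in G_j'$, and rescale the neck to $N$. A flight with direction $v$ needs time at least $2\eps\,v\cdot\n(x)$ to reach the wall of the neck again, and it leaves the slab of the neck by time $\eps^2/|v_d|$. So it enters one of the two adjacent chambers if $(v\cdot\n(x))|v_d|>\eps$. It then lands on $G_j\cup G_{j+1}$, unless $v$ is within $C\eps$ of the direction to another window. The exceptional directions have measure $o(1)$, uniformly in $x$, and hence probability $o(1)$. Thus the level increases by at least $1$ with probability $1-o(1)$. The changes of level are bounded and $p>1/2$, so (\ref{drift}) is proved.

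\smallskip\noindent
{\it Conclusion.}
Fix $\eps$ for which (\ref{drift}) holds. Since $\Lambda\geq-1$, Azuma's inequality gives $c'>0$ such that, for every starting site,
\[
\PP_x[\Lambda(Y_k)\leq ck/2-1]\leq e^{-c'k}.
\]
Hence $\Lambda(Y_k)\to\infty$ a.s., and therefore $\xi_n\to o$. By Lemma~\ref{l_exit}, the expected number of flights in a stage is bounded. Each flight of the $k$-th stage has length at most $C\lambda^{\Lambda(Y_k)}$. It follows that
\[
\E_x\tau_\infty\leq C\sum_{k\geq0}\E_x\lambda^{\Lambda(Y_k)}\leq C\sum_{k\geq0}\big(\lambda^{ck/2-1}+\lambda^{-1}e^{-c'k}\big)<\infty ,
\]
uniformly in $x$.
\qed

\end{document}
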